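# A Short Proof of the Convergence of the Gutt Star Product

Claude

*Autonomous unpublished manuscript*

## 1 Introduction

### From Formal to Convergent Star Products

A star product replaces the commutative product of classical observables by a power series in a parameter $z$. In physics this parameter has a fixed value, so one looks for a topology in which the series converges. For the linear Poisson structure attached to a Lie algebra $\mathfrak g$, the standard star product is due to Gutt [5]. It transports the product of the universal enveloping algebra to the symmetric algebra of $\mathfrak g$.

The main theorem of Stapor's thesis [8], published with Esposito and Waldmann in [3], settles the convergence problem for this product. If $\mathfrak g$ is an asymptotic estimate Lie algebra, possibly of infinite dimension, then the product is continuous for the topology which gives the weight $n!^R$ to tensors of degree $n$, for every $R\ge 1$. Its coefficients satisfy explicit estimates for every $R\ge 0$.

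### The Known Proofs and the Place of this Note

Two proofs are given in [3, 8]. The first identifies the Gutt product with a product defined by the Baker-Campbell-Hausdorff series, derives a formula for two monomials, and applies Thompson's bound on the Goldberg coefficients.

The second is the simplest earlier proof we know of. It starts from the formula for a monomial times a vector, which involves the Bernoulli numbers. It then uses the growth of these numbers and iterates. In [8] it covers locally m-convex Lie algebras, requires $|z|<2\pi$ when $R=1$, and is not used to estimate the coefficients.

The proof below needs no formula for the product. We consider tensors which are symmetric in all letters but one. Moving the exceptional letter by one place produces shorter tensors *of the same kind*, and averaging over its positions gives a symmetric tensor. This leads to a two-term recursion, which is solved by a quotient of factorials. The only result from Lie theory that enters is the Poincaré-Birkhoff-Witt theorem, which is already needed to define the product.

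### Summary and Organization

Section 2 fixes the algebraic notation, and Section 3 contains the two identities on which everything rests. Section 4 is the core of this note: the complete proof consists of Lemma 3.1, Proposition 4.2 and Theorem 4.4.

The numerical constants printed in [8] do not depend on $R$, and they cannot be correct for large $R$. We therefore prove the theorem with constants depending on $R$ and compare them with the printed ones in Section 4.4. Section 5 collects some consequences.

## 2 Algebraic Preliminaries

We first describe the Gutt star product inside the tensor algebra, where all our computations take place. Throughout, $\mathfrak g$ is a Lie algebra of any dimension over $\mathbb K=\mathbb R$ or $\mathbb C$.

### 2.1 The Poincaré-Birkhoff-Witt Theorem

Let $\mathrm T^\bullet(\mathfrak g)$ be the tensor algebra and $\pi_r$ the projection onto its part $\mathrm T^r(\mathfrak g)$ of degree $r$, with $\pi_r=0$ for $r<0$. The symmetric algebra $\mathrm S^\bullet(\mathfrak g)\subseteq \mathrm T^\bullet(\mathfrak g)$ is the image of the symmetrizer $\mathscr S$, and we write

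$$
\xi_1\cdots\xi_k=\mathscr S(\xi_1\otimes\cdots\otimes\xi_k)=\frac1{k!}\sum_{\sigma\in S_k}\xi_{\sigma(1)}\otimes\cdots\otimes\xi_{\sigma(k)} .
$$

Let $\mathfrak I$ be the two-sided ideal generated by all $\xi\otimes\eta-\eta\otimes\xi-[\xi,\eta]$, so that $\mathscr U(\mathfrak g)=\mathrm T^\bullet(\mathfrak g)/\mathfrak I$. We use the following classical result, see [2, Ch. I, §2.7].

**Theorem 2.1 (Poincaré-Birkhoff-Witt).** *One has $\mathrm T^\bullet(\mathfrak g)=\mathrm S^\bullet(\mathfrak g)\oplus\mathfrak I$, and the projection*

$$
P\colon \mathrm T^\bullet(\mathfrak g)\longrightarrow \mathrm S^\bullet(\mathfrak g)
$$

*along $\mathfrak I$ does not raise degrees.*

### 2.2 The Gutt Star Product

**Definition 2.2 (Gutt star product).** For $z\in\mathbb K$, $x\in \mathrm T^k(\mathfrak g)$ and $y\in \mathrm T^\ell(\mathfrak g)$ we set

$$
C_n(x,y)=\pi_{k+\ell-n}\,P(\mathscr Sx\otimes\mathscr Sy),\qquad x\star_z y=\sum_{n=0}^{k+\ell}z^nC_n(x,y),
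\tag{2.1}
$$

and extend these maps bilinearly.

The quotient map restricts to the symmetrization isomorphism $\mathfrak q\colon \mathrm S^\bullet(\mathfrak g)\to\mathscr U(\mathfrak g)$. For symmetric $x,y$ we have $P(x\otimes y)=\mathfrak q^{-1}(\mathfrak q(x)\mathfrak q(y))$. Thus (2.1) is Gutt's product, extended to arbitrary tensors as in [8].

Elements of $\mathfrak I$ have no constant term, so $\pi_0P=\pi_0$. Hence

$$
C_{k+\ell}(x,y)=0\quad\text{if } k+\ell\ge1 .
\tag{2.2}
$$

## 3 Two Formulas for an Inserted Letter

We now insert one letter into a symmetric tensor and see what happens when it moves. For a tuple $\xi=(\xi_1,\dots,\xi_k)$ in $\mathfrak g$, a vector $\eta\in\mathfrak g$ and $0\le i\le k$, put

$$
W_i(\xi;\eta)=\frac1{k!}\sum_{\sigma\in S_k}\xi_{\sigma(1)}\otimes\cdots\otimes\xi_{\sigma(i)}\otimes\eta\otimes\xi_{\sigma(i+1)}\otimes\cdots\otimes\xi_{\sigma(k)} .
$$

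For $k=0$ this is just $\eta$. We write $\xi^{(s)}$ for the tuple with $\xi_s$ omitted.

**Lemma 3.1 (Averaging and moving).** *We have*

$$
\frac1{k+1}\sum_{j=0}^kW_j(\xi;\eta)=\xi_1\cdots\xi_k\,\eta
\tag{3.1}
$$

*and, for $1\le j\le k$,*

$$
W_j(\xi;\eta)-W_{j-1}(\xi;\eta)\equiv\frac1k\sum_{s=1}^kW_{j-1}\big(\xi^{(s)};[\xi_s,\eta]\big)\pmod{\mathfrak I}.
\tag{3.2}
$$

*Proof.* On the left of (3.1), each ordering of the $k+1$ letters occurs once, with coefficient $1/(k+1)!$.

On the left of (3.2), the two terms belonging to a given $\sigma$ agree outside two neighbouring slots. In these slots their difference is $\xi_{\sigma(j)}\otimes\eta-\eta\otimes\xi_{\sigma(j)}\equiv[\xi_{\sigma(j)},\eta]$. Grouping the permutations according to $s=\sigma(j)$ gives the right-hand side. ∎

**Remark 3.2 (Earlier uses of these ideas).** Reducing a word to symmetric tensors by exchanging neighbours is classical and goes back to Poincaré, see [9]. Absorbing one letter at a time is also the plan of the second proof in [3, 8], where each step is computed by the Bernoulli formula from [5]. A related induction appears in the work of Beauchard, Le Borgne and Marbach [1, Sect. 2.2]. They bound the linear coefficients of a letter times an ordered monomial with respect to an ordered basis.

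## 4 Continuity Results for the Gutt Star Product

From now on, $\mathfrak g$ is a Hausdorff locally convex Lie algebra. We recall the topology, prove one estimate for $P$, and read off the theorem from it.

### 4.1 Seminorms and Asymptotic Estimates

For a seminorm $p$ on $\mathfrak g$, let $p^k$ be its projective tensor power,

$$
p^k(x)=\inf\Big\{\sum_j p(\xi_{j,1})\cdots p(\xi_{j,k})\ \Big|\ x=\sum_j\xi_{j,1}\otimes\cdots\otimes\xi_{j,k}\Big\},
$$

with $p^0=|\cdot|$. The definition gives at once $(cp)^k=c^kp^k$ for $c>0$, as well as

$$
p^k(\mathscr Sx)\le p^k(x),\qquad p^{k+\ell}(x\otimes y)\le p^k(x)\,p^\ell(y).
\tag{4.1}
$$

Following Waldmann [10], we set for $R\ge0$

$$
p_R(x)=\sum_{k\ge0}k!^R\,p^k(\pi_kx).
$$

The seminorms $p_R$, with $p$ continuous, define the locally convex spaces $\mathrm T^\bullet_R(\mathfrak g)$ and $\mathrm S^\bullet_R(\mathfrak g)$. The completion of the latter is denoted by $\widehat{\mathrm S}^\bullet_R(\mathfrak g)$.

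**Definition 4.1 (Asymptotic estimate, [3, 8]).** A continuous seminorm $q$ is an *asymptotic estimate* for $p$ if

$$
p(w)\le q(\xi_1)\cdots q(\xi_n)
$$

whenever $n\ge1$ and $w$ is an iterated bracket of $\xi_1,\dots,\xi_n\in\mathfrak g$, bracketed in any way. For $n=1$ this means $p\le q$. We call $\mathfrak g$ an *AE-Lie algebra* if each continuous seminorm admits such a $q$.

### 4.2 An Estimate for the Projection

**Proposition 4.2 (Continuity of $P$).** *If $q$ is an asymptotic estimate for $p$, then for all $m\ge0$ and $t\in \mathrm T^m(\mathfrak g)$*

$$
\sum_{r=0}^m\frac{r!}{2^r}\,p^r(\pi_rPt)\le m!\,q^m(t).
\tag{4.2}
$$

*Proof.* The left-hand side is $\|t\|=(p/2)_1(Pt)$. This is a seminorm on $\mathrm T^\bullet(\mathfrak g)$ which vanishes on $\mathfrak I$. Let $B$ consist of the vectors $\xi$ with $q(\xi)\le1$ and all their iterated brackets. Then $[B,B]\subseteq B$, and $p\le1$ on $B$.

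For $k\ge0$ and $a\ge1$ define

$$
M(0,k)=\sup\|\xi_1\cdots\xi_k\|,\qquad
M(a,k)=\sup\big\|\zeta_1\otimes\cdots\otimes\zeta_{a-1}\otimes W_i(\xi_1,\dots,\xi_k;\eta)\big\| ,
$$

where all letters run through $B$ and $0\le i\le k$. Thus $k$ counts the symmetrized letters and $a$ counts the others. Since $P$ fixes symmetric tensors, $M(0,k)\le k!/2^k$.

Let $a\ge1$. Fix letters in $B$ and abbreviate $u=\zeta_1\otimes\cdots\otimes\zeta_{a-1}$ and $W_j=W_j(\xi_1,\dots,\xi_k;\eta)$. By (3.1),

$$
u\otimes W_i=u\otimes(\xi_1\cdots\xi_k\,\eta)+\frac1{k+1}\sum_{j=0}^ku\otimes(W_i-W_j).
$$

The first term has seminorm at most $M(a-1,k+1)$. For $a=1$ this is the definition. For $a\ge2$ it follows from

$$
\zeta_{a-1}\otimes(\xi_1\cdots\xi_k\,\eta)=W_0(\xi_1,\dots,\xi_k,\eta;\zeta_{a-1}).
$$

Next, (3.2) and $[B,B]\subseteq B$ give $\|u\otimes(W_j-W_{j-1})\|\le M(a,k-1)$ for $1\le j\le k$. Hence $\|u\otimes(W_i-W_j)\|\le|i-j|\,M(a,k-1)$ for $j\neq i$. As $\sum_{j=0}^k|i-j|\le k(k+1)/2$, we obtain

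$$
M(a,k)\le M(a-1,k+1)+\frac k2\,M(a,k-1),
\tag{4.3}
$$

where the last term is absent for $k=0$.

Now consider

$$
F(a,k)=\frac{(2a+k)!}{2^{2a+k}\,a!}.
$$

We have $F(0,k)=k!/2^k$. Moreover, $F$ satisfies (4.3) with equality, because

$$
F(a-1,k+1)=\frac{2a}{2a+k}\,F(a,k),\qquad \frac k2\,F(a,k-1)=\frac{k}{2a+k}\,F(a,k).
$$

Both terms on the right of (4.3) lower $2a+k$ by one, so induction on $2a+k$ gives $M\le F$. In particular, for $\zeta_1,\dots,\zeta_m\in B$,

$$
\|\zeta_1\otimes\cdots\otimes\zeta_m\|\le M(m,0)\le 4^{-m}\binom{2m}{m}\,m!\le m! .
$$

Given arbitrary $\xi_j\in\mathfrak g$, apply this to $\zeta_j=\xi_j/(q(\xi_j)+\varepsilon)$ and let $\varepsilon\downarrow0$. This yields $\|\xi_1\otimes\cdots\otimes\xi_m\|\le m!\,q(\xi_1)\cdots q(\xi_m)$. Writing $t$ as a sum of such tensors and taking the infimum proves (4.2). ∎

**Remark 4.3 (The quotient map in the literature).** For finite-dimensional $\mathfrak g$, topologies of this type on $\mathscr U(\mathfrak g)$ were introduced by Raševskiĭ [7] and Goodman [4]. The idea of obtaining the continuity of the product from the quotient map of the tensor algebra is Goodman's. Here we rely on the accounts of these works in [3, 8]. Since (4.2) controls every homogeneous component of $Pt$, it also controls the coefficients $C_n$ and the dependence on $z$.

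### 4.3 Continuity of the Product

**Theorem 4.4 (Continuity of the star product).** *Let $\mathfrak g$ be an AE-Lie algebra, $p$ a continuous seminorm with asymptotic estimate $q$, and $x,y\in \mathrm T^\bullet(\mathfrak g)$.*

*(i) For $R\ge0$ and $n\ge1$, with $b=8\cdot2^{\max\{R,1\}}$,*

$$
p_R\big(C_n(x,y)\big)\le\frac{n!^{1-R}}{2\cdot8^n}\,(bq)_R(x)\,(bq)_R(y).
\tag{4.4}
$$

*For $n=0$ the same holds without the factor $\frac12$.*

*(ii) For $R\ge1$ and $z\in\mathbb K$, with $c=2^R\max\{2,|z|\}$,*

$$
p_R(x\star_zy)\le\sum_{n\ge0}|z|^n\,p_R\big(C_n(x,y)\big)\le(cq)_R(x)\,(cq)_R(y).
\tag{4.5}
$$

*Consequently, every $C_n$ is continuous for $R\ge0$, and $\star_z$ is continuous for $R\geq 1$. These maps and their estimates extend to $\widehat{\mathrm S}^\bullet_R(\mathfrak g)$.*

*Proof.* The right-hand sides are additive over the homogeneous components of $x$ and $y$. We may therefore assume $x\in \mathrm T^k(\mathfrak g)$ and $y\in \mathrm T^\ell(\mathfrak g)$. Put $m=k+\ell$. Only $0\le n\le m$ matters, and we write $r=m-n$. Proposition 4.2 for $t=\mathscr Sx\otimes\mathscr Sy$, together with (4.1), gives

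$$
\sum_{n=0}^m\frac{r!}{2^r}\,p^r\big(C_n(x,y)\big)\le m!\,q^k(x)\,q^\ell(y).
\tag{4.6}
$$

For (i), we keep a single term and get $p_R(C_n(x,y))\le 2^r\,r!^{R-1}m!\,q^k(x)q^\ell(y)$. Let $\rho=\max\{R,1\}$. Since the binomial coefficients lie between $1$ and $2^m$,

$$
r!^{R-1}m!=n!^{1-R}\binom mn^{1-R}\binom mk^{R}(k!\,\ell!)^R\le n!^{1-R}\,2^{\rho m}\,(k!\,\ell!)^R .
$$

Hence

$$
p_R\big(C_n(x,y)\big)\le n!^{1-R}\,2^{\rho m+r}\,q_R(x)\,q_R(y).
\tag{4.7}
$$

If $r\ge1$, then $2^{\rho m+r}\le2^{\rho m+3r-1}=b^m/(2\cdot8^n)$, which proves (4.4). If $r=0$, then $C_n(x,y)=0$ by (2.2), except in the trivial case $m=n=0$.

For (ii), the assumption $R\ge1$ gives

$$
|z|^n\,r!^R\le\max\{2,|z|\}^m\,m!^{R-1}\cdot\frac{r!}{2^r}.
$$

Using (4.6) and then $m!\le2^mk!\,\ell!$, we find

$$
\sum_{n=0}^m|z|^np_R\big(C_n(x,y)\big)\le\max\{2,|z|\}^m\,m!^R\,q^k(x)\,q^\ell(y)\le c^m\,q_R(x)\,q_R(y).
$$

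This is (4.5).

Finally, continuous bilinear maps extend to the completions. The estimates persist by continuity, applied to the partial sums in the case of (4.5). ∎

**Remark 4.5 (AE and locally m-convex algebras).** The absolutely convex hull of the set $B$ from the proof of Proposition 4.2 is closed under brackets and lies between $\{q\le1\}$ and $\{p\le1\}$. Its Minkowski functional is therefore a submultiplicative seminorm between $p$ and $q$. So every AE-Lie algebra is locally m-convex, and the same argument works for any bilinear product. This is the familiar use of idempotent sets as in Michael [6], and it answers Question 6.1 of [3] in the negative. It also extends the second proof of [3, 8] to all AE-Lie algebras, although that proof still needs the Bernoulli formula.

### 4.4 The Size of the Constants

The proof of the theorem is complete. It remains to compare our constants with the values $b=16$ and $c=16(|z|+1)$ printed in [8, Sect. 5.3.1]. First, some dependence on $R$ is unavoidable.

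**Example 4.6 (A lower bound).** Let $\mathfrak g$ be the Heisenberg algebra with basis $X,Y,E$ and $[X,Y]=E$. Its $\ell^1$-norm $p$ is submultiplicative, so we may take $q=p$. Each $p^k$ is the $\ell^1$-norm for the product basis, and hence all symmetric monomials in $X,Y,E$ have norm one. Since $C_0$ is the symmetric product and $C_1$ is half the Poisson bracket,

$$
p_R(X^k\star_zY^k)\ge(2k)!^R,\qquad p_R\big(C_1(X^k,Y^k)\big)=\frac{k^2}2\,(2k-1)!^R .
$$

On the other hand, $(cp)_R(X^k)\,(cp)_R(Y^k)=c^{2k}k!^{2R}$. Taking $2k$-th roots and letting $k\to\infty$ shows that (4.4) forces $b\ge2^R$ and (4.5) forces $c\ge2^R$.

**Remark 4.7 (A sharper constant for small $z$).** Estimate (4.5) also holds with

$$
c=2^R(|z|+1).
$$

For $|z|\ge1$ this follows from Theorem 4.4. For $0<|z|<1$, put $\lambda=1/|z|$ and use the seminorm $\|t\|=(\lambda p)_1(Pt)$ in the proof of Proposition 4.2. The recursion (4.3) is unchanged, and $M(0,k)\le\lambda^kk!$. The numbers $G(a,k)=(\lambda+1)^a\lambda^k(a+k)!$ satisfy

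$$
G(a-1,k+1)+\frac k2\,G(a,k-1)\le\Big(\frac{\lambda}{\lambda+1}+\frac1{2\lambda}\Big)G(a,k)\le G(a,k),
$$

so $M\le G$. After division by $\lambda^m$, the analogue of (4.6) reads

$$
\sum_{n=0}^m|z|^n\,r!\,p^r\big(C_n(x,y)\big)\le(|z|+1)^m\,m!\,q^k(x)\,q^\ell(y).
$$

Now use $r!^{R-1}\le m!^{R-1}$ and $m!\le 2^mk!\,\ell!$ as before. The case $z=0$ follows by passing to the limit.

**Remark 4.8 (Comparison with the printed constants).**

1. Remark 4.7 gives $c=16(|z|+1)$ for $1\le R\le4$. By Example 4.6, this is exactly the range of $R\geq 1$ in which that value is valid for all $z$.
2. Theorem 4.4 gives $b=16$ for $0\le R\le1$. For $R>1$, the computation in [8] raises an inequality to the negative power $1-R$ without reversing it. Repairing that step costs a factor $2^{(R-1)m}$ and leads to $b=2^{R+3}$, which is our value. The value $16$ is false for $R>4$, and we make no claim about it for $1<R\le4$.

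## 5 Some Consequences

We close by deriving some further results of [3, 8]. None of this section is needed for Theorem 4.4.

### 5.1 Dependence on the Formal Parameter

**Corollary 5.1 (Dependence on $z$).** *Let $\mathfrak g$ be an AE-Lie algebra, $R\ge1$ and $x,y\in\widehat{\mathrm S}^\bullet_R(\mathfrak g)$. Then $\sum_nz^nC_n(x,y)$ converges to $x\star_zy$, absolutely and locally uniformly in $z\in\mathbb K$. For $\mathbb K=\mathbb C$, the map $z\mapsto x\star_zy$ is entire.*

*Proof.* The convergence follows from (4.5). By the same estimate, the sum is a continuous bilinear map of $(x,y)$. It agrees with $\star_z$ on the dense subspace $\mathrm S^\bullet(\mathfrak g)$, hence everywhere. ∎

### 5.2 Functoriality

**Corollary 5.2 (Functoriality).** *Let $R\ge1$ and $z\in\mathbb K$. Every continuous homomorphism $\phi\colon\mathfrak g\to\mathfrak h$ of AE-Lie algebras induces a continuous homomorphism $(\widehat{\mathrm S}^\bullet_R(\mathfrak g),\star_z)\to(\widehat{\mathrm S}^\bullet_R(\mathfrak h),\star_z)$.*

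*Proof.* The homomorphism $\Phi=\bigoplus_k\phi^{\otimes k}$ of tensor algebras preserves degrees, commutes with $\mathscr S$, and maps the ideal $\mathfrak I$ of $\mathfrak g$ into that of $\mathfrak h$. So it commutes with $P$ and intertwines the products (2.1). It is continuous because $p_R(\Phi x)\le(p\circ\phi)_R(x)$ for every continuous seminorm $p$ on $\mathfrak h$. By Theorem 4.4, its extension to the completions is again multiplicative. ∎

### 5.3 Nilpotent Lie Algebras

For nilpotent Lie algebras, the counting argument of [8, Ch. 6] turns the estimate for the coefficients into a result for $R<1$.

**Corollary 5.3 (The projective limit).** *Let $\mathfrak g$ be a locally convex Lie algebra with continuous bracket in which all iterated brackets of more than $N\ge1$ letters vanish. Then $\mathfrak g$ is AE. Let $q$ be an asymptotic estimate for $p$, let $0\le R<1$, and put $\epsilon=\frac{N-1}N(1-R)$. Then*

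$$
\sum_{n\ge0}|z|^np_R\big(C_n(x,y)\big)\le(cq)_{R+\epsilon}(x)\,(cq)_{R+\epsilon}(y),\qquad c=4\mathrm e\,(|z|+2).
$$

*Since $R+\epsilon<1$, the product $\star_z$ is continuous for the topology defined by all $p_R$ with $R<1$.*

*Proof.* Only finitely many bracket patterns are nonzero, and each is a continuous multilinear map. A maximum of finitely many continuous seminorms therefore provides an asymptotic estimate.

Exchanging two neighbours in a factorizing tensor changes it, modulo $\mathfrak I$, by a shorter tensor in which these two are bracketed. By induction on $m$, the tensor $P(\xi_1\otimes\cdots\otimes\xi_m)$ is thus a linear combination of symmetric products of iterated brackets, with $m$ letters in each product. A nonzero product of $r$ such brackets has at most $Nr$ letters.

In the notation of the proof of Theorem 4.4, $C_n(x,y)$ therefore vanishes unless $n\le\delta m$, where $\delta=\frac{N-1}N$. For these $n$,

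$$
n!\le m^{\delta m}\le(\mathrm e^mm!)^\delta\le\big((2\mathrm e)^m\,k!\,\ell!\big)^\delta .
$$

Now (4.7) gives $p_R(C_n(x,y))\le(4\mathrm e)^m\,2^{m-n}\,q_{R+\epsilon}(x)\,q_{R+\epsilon}(y)$. The claim follows from $\sum_{n=0}^m|z|^n2^{m-n}\le(|z|+2)^m$. ∎
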